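# Minimax prediction and filtering of a hidden Markov chain with unknown transition density

Claude

*Autonomous unpublished manuscript*

**Abstract:** We observe $Y_i=X_i+\varepsilon_i$, where $(X_i)$ is a Markov chain on an interval whose unknown transition density has regularity $\alpha$ and is bounded above and below. We determine how fast the optimal predictor and the optimal filter can be learned from the observations. For an ordinary smooth noise of order $\gamma$, both minimax risks are of exact order $n^{-(\alpha+2\gamma)/(\alpha+2\gamma+1)}$, much smaller than the rate $n^{-\alpha/(\alpha+2\gamma+1)}$ known for the transition density. The method also covers hidden Markov models with an arbitrary state space, a bounded transition density with no regularity, and unknown emission densities of regularity $s$ on $[0,1]^d$. Their minimax prediction rate is $n^{-2s/(2s+d)}$, the same as for independent data. For Gaussian noise, we show that the risks are $n^{-1+o(1)}$ and identify the leading term of the correction.

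## 1. Introduction

Consider the observations
$$Y_i=X_i+\varepsilon_i,\qquad i=1,\dots,n+1.\tag{1}$$
Here $(X_i)$ is a stationary Markov chain with unknown transition density $\Pi$. The $\varepsilon_i$ are i.i.d. with known density $q$ and are independent of the chain.

Such a model is usually fitted in order to compute two objects (Cappé et al. (2005)). The *predictor* $p(\cdot|Y_1,\dots,Y_n)$ is the conditional density of $Y_{n+1}$. The *filter* is $X^\circ=\mathbb E[X_{n+1}|Y_1,\dots,Y_{n+1}]$. Both depend on $\Pi$ and on the whole past. We ask how closely they can be approached when $\Pi$ is unknown.

Earlier work on (1) concerns $\Pi$ itself. After Clémençon (2003) and Lacour (2008b), Lacour (2008a) obtained the squared risk $n^{-\alpha/(\alpha+2\gamma+1)}$ by least squares, for a transition of regularity $\alpha$ and an ordinary smooth noise of order $\gamma$. That method excludes Gaussian noise, for which the known rates are logarithmic. Gassiat et al. (2020) proved identifiability and consistency when $q$ is unknown.

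For finitely many hidden states, De Castro et al. (2016, 2017) estimate the emission densities and the filter, and Han et al. (2024) find the minimax prediction risk. For an independent signal, filtering is the empirical Bayes problem (Jiang and Zhang (2009), Polyanskiy and Wu (2021)). Prediction with infinite memory is also studied through finite windows by Sharan et al. (2018) and through predictive states by Wieck-Sosa and Shalizi (2026). We know of no minimax rate for prediction or filtering in (1).

The general bound of Han et al. (2024), applied to a cover of the set of transition densities, gives $n^{-\alpha/(\alpha+1)}$. We prove that the minimax rate of both problems is
$$n^{-(\alpha+2\gamma)/(\alpha+2\gamma+1)},$$
without logarithmic factor. For a Lipschitz transition and Laplace noise, this is $n^{-5/6}$, against $n^{-1/2}$ for the covering bound and $n^{-1/6}$ for the estimation of $\Pi$.

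The proof does not approximate $\Pi$. It describes each model by the joint law of the past, the present and the future, written in bases adapted to that model. The bases need not be encoded, so the entropy is small. The hidden space plays no role in this argument. We can therefore show that, under the usual two-sided bound on the transition density, a hidden Markov process with any state space and unknown smooth emissions can be predicted at the rate of i.i.d. density estimation.

Describing a process through its past and future is the idea behind observable operator models (Jaeger (2000), Hsu et al. (2012)) and their singular value forms (Vidal (2003), Balle et al. (2019)). Our estimator is the averaged mixture of Yang and Barron (1999) and Han et al. (2024). The new ingredients are Lemma 2, Propositions 1 and 2, and the lower bounds.

Section 2 gives the assumptions and Section 3 the estimator. The results and a sketch of proof are in Section 4, and the detailed proofs in Section 5.

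## 2. Study framework

### 2.1. Notations

The constants $c,C>0$ depend only on the noise and on the parameters of the class under study. We write $\asymp$ for equality up to such constants. The Fourier transform of $t$ is $t^*$, and $H^s$ is the Sobolev space on $\mathbb R$. The Kullback–Leibler divergence and the Hellinger distance satisfy $\mathrm{KL}(p,p')\ge\mathrm H^2(p,p')=\int(\sqrt p-\sqrt{p'})^2$. The density of $(Y_1,\dots,Y_\ell)$ is $p_\ell$.

For an operator $W$, the singular value $\lambda_j(W)$ is its distance to the operators of rank less than $j$. We put $\|W\|_{(p)}=(\sum_j\lambda_j(W)^p)^{1/p}$. The letters $I,I'$ denote powers of two, as does $J$ when it indexes a subspace. A subspace and its orthogonal projector have the same name.

The risks of a density $\hat p$ built from $Y_1,\dots,Y_n$ and of an estimator $\hat X$ built from $Y_1,\dots,Y_{n+1}$ are
$$\mathbb E\,\mathrm{KL}\big(p(\cdot|Y_1,\dots,Y_n),\hat p\big)\quad\text{and}\quad
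\mathbb E(\hat X-X_{n+1})^2-\mathbb E(X^\circ-X_{n+1})^2=\mathbb E(\hat X-X^\circ)^2 .$$
Their minimax values over a class $\mathcal C$ are $\mathcal R^P_n(\mathcal C)$ and $\mathcal R^F_n(\mathcal C)$.

### 2.2. Assumptions on noise

In model (1) we make one of two assumptions.

**H1** The density $q$ is positive almost everywhere and has a first moment. For some $\gamma>0$,
$$|q^*(u)|\asymp(1+|u|)^{-\gamma},\qquad |(q^*)'(u)|\le C(1+|u|)^{-\gamma-1}.$$
Outside a compact set, $q$ is smooth and $|q^{(j)}|\le C_jq$ for all $j$.

**H2** The noise is $\mathcal N(0,\sigma^2)$ with $\sigma>0$.

Assumption H1 holds for Laplace noise with $\gamma=2$. More generally, it holds for the difference of two independent Gamma variables whose shapes add up to $\gamma$.

### 2.3. Assumptions on the chain

For $\alpha>0$ and $L>1$, let $\mathcal P(\alpha,L)$ be the class of models (1) in which the chain lives on $[0,1]$, $L^{-1}\le\Pi\le L$, and $\Pi$ has $\alpha$-Hölder norm at most $L$. This norm is the largest of the sup norms of the derivatives of order less than $\alpha$ and of the Hölder constants of the highest ones. In $\mathcal P(0,L)$, the Hölder condition is dropped.

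We also consider general stationary hidden Markov models. The chain then lives on any standard Borel space and has invariant law $\mu$. Given the chain, the $Y_i$ are independent with densities $q(\cdot|X_i)$. We fix a reference probability density $w$.

**H3** The law of $(X_0,X_1)$ has a density $\kappa$ with respect to $\mu\otimes\mu$. Both $\kappa$ and $p_1/w$ take their values in $[L^{-1},L]$.

The bound on $\kappa$ is the standard mixing condition of Douc et al. (2004). The models of $\mathcal P(\alpha,L)$ satisfy H3 with $L^2$ in place of $L$. For them, $w=q*\mathbb 1_{[0,1]}$ and $\kappa(x,x')=\Pi(x,x')/f(x')$, where $f$ is the stationary density.

Let $\mathcal G(s,d,L)$ be the class of all hidden Markov models with observations in $[0,1]^d$ that satisfy H3 with $w=1$ and
$$\sup_x\|q(\cdot|x)-1\|_{B^s_{2,\infty}}\le L.$$
In this class, the state space, the transition and the emissions are all unknown.

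## 3. Estimation procedure

Assumption H3 holds throughout this section, and processes are indexed by $\mathbb Z$.

### 3.1. Past and future spaces

Let $P_-$ be the law of $(Y_0,Y_{-1},\dots)$ and $P_+$ that of $(Y_1,Y_2,\dots)$. For $u\in L^2(P_\pm)$, let $d_t(u)$ be the distance from $u$ to the functions of the first $t$ coordinates. Define the Hilbert spaces $\mathcal K_\pm$ by the norm
$$\|u\|^2=\int u^2dP_\pm+\sum_{t\ge1}t^4d_t(u)^2 .$$
Note that $\langle1,u\rangle=\int u\,dP_\pm$. Put $\mathcal H=L^2(dy/w(y))$. For $g\in L^2(\mu)$, set
$$Rg=\mathbb E[g(X_0)|Y_{\le0}],\qquad Og=\mathbb E[g(X_1)|Y_{\ge1}],\qquad Qg=\int q(\cdot|x)g(x)\mu(dx)\in\mathcal H .$$
The operator $Q$ acts coordinatewise on functions with values in a Hilbert space. Finally, let
$$A(x)=R\kappa(\cdot,x),\qquad B(x)=O\kappa(x,\cdot).$$
Evaluated at $Y_{<0}$ and at $Y_{>0}$, these are the conditional densities of $X_0$ given the past and given the future.

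**Lemma 1.** *There exists $\rho<1$ such that the following statements and their time reversals hold.*

1. *For $t\le t'\le\infty$, the conditional densities of $X_0$ given the preceding $t$ and $t'$ observations lie in $[L^{-1},L]$, and their ratio is within $C\rho^t$ of one. The corresponding densities of $Y_0$ are $\asymp w$ and obey the same ratio bound.*
2. *We have $\sup_x\|A(x)\|\le C$ and $\|Rg\|_{\mathcal K_-}\le C\|Q(gA)\|_{\mathcal K_-\otimes\mathcal H}\le C\|g\|$.*

The next lemma says that the whole past reveals hardly more directions of the hidden state than one observation does.

**Lemma 2.** *If $\lambda_j(Q)\le Cj^{-\gamma}$, then $\lambda_j(R)+\lambda_j(O)\le C_{\gamma'}j^{-\gamma'}$ for every $\gamma'<\gamma$.*

### 3.2. Coordinates of a model

Define
$$S=(R\otimes O)\kappa\in\mathcal K_-\otimes\mathcal K_+,\qquad T=Q(A\otimes B)\in\mathcal K_-\otimes\mathcal H\otimes\mathcal K_+ .$$
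By conditional independence, $S$ is the density of $(Y_{\le0},Y_{>0})$ with respect to $P_-\otimes P_+$. Likewise, $T$ is the density of $(Y_{<0},Y_0,Y_{>0})$ with respect to $P_-\otimes dy\otimes P_+$. So, for a past $a$ and a future $b$,
$$T(a,y,b)=p(y|a)\,S((a,y),b)=p(y|b)\,S(a,(y,b)).\tag{2}$$

Take orthonormal sequences $(u_i)_{i\ge0}$ in $\mathcal K_-$ and $(v_l)_{l\ge0}$ in $\mathcal K_+$, with $u_0=v_0=1$, such that
$$S=\sum S_{il}\,u_i\otimes v_l,\qquad T=\sum u_i\otimes T_{il}\otimes v_l.$$
We call $(S_{il},T_{il})_{i,l}\in\ell^2(\mathbb R\times\mathcal H)$ an *array* of the model.

**Proposition 1.** *If two models have arrays at distance at most $\delta$, then $\mathrm{KL}(p_\ell,p'_\ell)\le C\ell\delta^2$ for all $\ell$.*

No relation between the bases of the two models is required.

For a given class, choose one array for each model. Then partition the class so that the arrays in each part are within $\delta$ of one another. Let $N(\delta)$ be the smallest possible number of parts.

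**Proposition 2.** *Let $0<\delta\le1$.*

1. *For $\mathcal G(s,d,L)$, $\log N(\delta)\le C\delta^{-1/\nu}$ with $\nu=s/d$.*
2. *For $\mathcal P(\alpha,L)$ with $\alpha>0$, under H1, the same bound holds with $\nu=\gamma+\alpha/2$.*
3. *For $\mathcal P(\alpha,L)$ with $\alpha\ge0$, under H2,*
$$\log N(n^{-1/2})\le\exp\Big\{(1+o(1))\sqrt{\log n\,\log\log n/(\alpha+1/2)}\Big\}.$$

### 3.3. Definition of the estimator

Pick one model in each of the $N(\delta)$ parts, and let $\bar P$ be their uniform mixture. Write $\bar p(\cdot|y_1,\dots,y_t)$ for the density of $Y_{t+1}$ given the first $t$ observations under $\bar P$. Set
$$\hat p=\frac1{n+1}\sum_{t=0}^n\bar p(\cdot|Y_{n-t+1},\dots,Y_n).$$

In model (1), $\hat p=q*\hat g$, where $\hat g$ is the same average of the conditional densities of the next state. This density lies between $L^{-1}$ and $L$ on $[0,1]$. We take
$$\hat X=\xi_{\hat g}(Y_{n+1}),\qquad\text{where}\quad\xi_g(y)=\frac{\int xq(y-x)g(x)dx}{(q*g)(y)} .$$

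## 4. Results

### 4.1. Risk and rate of convergence

**Theorem 1.** *Under H1, for all $\alpha>0$ and $L>1$, and for $n$ large enough,*
$$\mathcal R_n^P(\mathcal P(\alpha,L))\asymp\mathcal R_n^F(\mathcal P(\alpha,L))\asymp n^{-\frac{\alpha+2\gamma}{\alpha+2\gamma+1}} .$$

The rate improves as $\gamma$ grows, although $\Pi$ becomes harder to estimate.

**Theorem 2.** *For all $s>0$, $d\ge1$ and $L>1$, and for $n$ large enough,*
$$\mathcal R_n^P(\mathcal G(s,d,L))\asymp n^{-\frac{2s}{2s+d}} .$$

Thus the infinite memory, the dimension of the hidden state and the roughness of its transition together cost only a constant factor.

**Theorem 3.** *Under H2, for all $\alpha\ge0$ and $L>1$, both $\mathcal R_n^P(\mathcal P(\alpha,L))$ and $\mathcal R_n^F(\mathcal P(\alpha,L))$ equal*
$$\frac1n\exp\left\{(1+o(1))\sqrt{\frac{2\log n\,\log\log n}{2\alpha+1}}\right\}.$$

**Remark 1.** The rate of Theorem 1 is attained without knowing $\alpha$. Mix the laws $\bar P$ built for the classes $\mathcal P(i/\log n,2L)$, $i\ge1$, with weights proportional to $i^{-2}$. Rounding $\alpha$ down to this grid changes the rate by a bounded factor, and the weights add $O(\log\log n)$ to $\log N(\delta)$ in (7) below. The constants in the proof are bounded when $\alpha$ stays in a compact subset of $(0,\infty)$.

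**Remark 2.** Our assumptions on the chain are global, whereas those of Lacour (2008a) are local, and H1 excludes one-sided noises. We do not claim that the estimator can be computed efficiently.

### 4.2. Sketch of proof

To prove Proposition 1, we join the past of one model to the future of the other and move the junction one step at a time. By (2), each move produces an error of size $\delta$. The weights in $\mathcal K_+$ make the effects of these errors on the predictor summable.

The inequality in Lemma 1 bounds $R$ by an expression that contains $R$ again, through $A$. Each iteration improves the decay of its singular values. This yields Lemma 2 and then Proposition 2.

The lower bounds perturb an independent sequence. Under H1, it suffices to perturb one transition. Under H2, we make the chain store a growing number of past states in its fine scales.

## 5. Detailed proofs

### 5.1. Proof of Lemma 1

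1. This is the classical forgetting argument (Douc et al. (2004)). Let $t\ge1$. Given the $t'$ preceding observations, $X_{-t},\dots,X_{-1}$ is a Markov chain. Its kernels are proportional to $\kappa(x,x')b(x')\mu(dx')$, where $b$ is the likelihood of the remaining observations up to time $-1$. They do not depend on $t'$, and each dominates $L^{-2}$ times a probability measure. So the laws of $X_{-1}$ for two values of $t'$ are within $(1-L^{-2})^{t-1}$ in total variation. Integrating against $\kappa$, then against $q$, gives the claim. The reversed chain also satisfies H3.

2. The first part gives $d_t(A(x))\le C\rho^t$, hence $\|A(x)\|\le C$. By Bayes' formula,
$$Rg(a,y)=F(a,y)\frac{w(y)}{p(y|a)},\qquad F=Q(gA)/w.$$
The law of $(Y_{<0},Y_0)$ is comparable to $P_-\otimes w$. Approximating both factors by functions of $y$ and of $t-1$ coordinates of $a$, we obtain
$$d_t(Rg)^2\le C\int d_{t-1}(F(\cdot,y))^2w(y)dy+C\rho^{2t}\iint F^2\,dP_-\,w(y)dy .$$
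Summing with weights $t^4$ gives the first inequality. The second follows from $(Qg)^2\le p_1Q(g^2)$, which shows that $Q$ is bounded. ∎

### 5.2. Proof of Lemma 2

Let $W:L^2(\mu)\to\mathcal H$ be an operator and $F$ a bounded function with values in a Hilbert space. The operator and Hilbert–Schmidt norms of $g\mapsto W(gF)$ are at most $\sup_x\|F(x)\|$ times those of $W$. Its rank is at most that of $W$ times the dimension of the span of $F$.

Suppose that $\lambda_j(R)\le Cj^{-\gamma_0}$, which is true for $\gamma_0=0$. There are then nested spaces $U_I$ of dimension at most $2I$ with $\|(1-U_I)R\|\le CI^{-\gamma_0}$. Put $U_{1/2}=0$ and $A_I=(U_I-U_{I/2})A$. Since $\kappa\le L$, we have $\sup_x\|A_I(x)\|\le CI^{-\gamma_0}$.

Let $Q_j$ be the singular value decomposition of $Q$ truncated at rank $j$. For $m\ge2$ a power of two,
$$Q(gA)=\sum_{I\le m}Q_{m/I}(gA_I)+(Q-Q_m)(gA)+\Big[\sum_{I\le m}(Q_m-Q_{m/I})(gA_I)+Q_m\big(g(1-U_m)A\big)\Big].$$
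As an operator in $g$, the first term has rank at most $Cm\log m$, and the second has norm at most $Cm^{-\gamma}$.

For $j\ge m/I$ we have $I^{-\gamma_0}\le(j/m)^{\gamma_0}$. So each of the $O(\log m)$ terms in the bracket has squared Hilbert–Schmidt norm at most
$$C\sum_{j\le m}(j/m)^{2\gamma_0}j^{-2\gamma}\le C\log m\,\max(m^{-2\gamma_0},m^{1-2\gamma}).$$
Since $\lambda_m(W)\le m^{-1/2}\|W\|_{(2)}$, Lemma 1 gives
$$\lambda_{\lceil Cm\log m\rceil}(R)\le C(\log m)^{3/2}m^{-\min(\gamma_0+1/2,\gamma)} .$$
Thus $\gamma_0$ can be replaced by any number smaller than $\min(\gamma_0+1/2,\gamma)$. Finitely many iterations prove the claim for $R$, and time reversal gives it for $O$. ∎

### 5.3. Proof of Proposition 1

Primes refer to the second model. Apply the isometry $v_l\mapsto v'_l$ to the future variable of $S$ and $T$, and call the results $S_1$ and $T_1$. Apply $u'_i\mapsto u_i$ to the past variable of $S'$ and $T'$, and call the results $S_2$ and $T_2$. All four functions have their past variable in $\mathcal K_-$ and their future variable in $\mathcal K'_+$, and
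$$\|S_1-S_2\|\le\delta,\qquad\|T_1-T_2\|\le\delta .$$

For a bounded function $\tau(y_1,\dots,y_\ell)$, define
$$F_i(\Phi)=\int\tau\,\Phi(y_{\le i},y_{>i})\,dP_-(y_{\le i})\,dP'_+(y_{>i}),$$
$$G_i(\Psi)=\int\tau\,\Psi(y_{<i},y_i,y_{>i})\,dP_-(y_{<i})\,dy_i\,dP'_+(y_{>i}).$$
The first identity in (2) is preserved by a linear map acting on $b$, and the second by a linear map acting on $a$. Hence $G_i(T_1)=F_i(S_1)$ and $G_i(T_2)=F_{i-1}(S_2)$. Both isometries preserve means, so $F_\ell(S_1)=\mathbb E\tau$ and $F_0(S_2)=\mathbb E'\tau$. Therefore
$$\mathbb E\tau-\mathbb E'\tau=\sum_{i=1}^{\ell}G_i(T_1-T_2)-\sum_{i=1}^{\ell-1}F_i(S_1-S_2).\tag{3}$$

Let $\pi=p(y_\ell|y_1,\dots,y_{\ell-1})$, define $\pi'$ likewise, and take $\tau=\pi/\pi'-1$. Then $|\tau|\le C$ and $\int\tau\pi'dy_\ell=0$. Put
$$\chi_\ell^2=\mathbb E\tau=\mathbb E\int\tau^2\pi'dy_\ell,\qquad\chi=\sup_\ell\chi_\ell<\infty.$$
We have $\mathbb E'\tau=0$ and $\mathbb E\tau^2\le C\chi^2$. Since the chi-square divergence dominates KL, the chain rule gives
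$$\mathrm H^2(p_t,p'_t)\le\mathrm{KL}(p_t,p_t')\le t\chi^2 .\tag{4}$$

Fix $i$ and let $t=\ell-i$. By H3, $p_i\otimes p_t\le Lp_\ell$. Thus
$$\|\tau\|_{L^2(p_i\otimes p'_t)}\le\|\tau\|_{L^2(p_i\otimes p_t)}+\|\tau\|_\infty\mathrm H(p_t,p'_t)\le C(1+t)^{1/2}\chi .$$
The same holds for the comparable measure $p_{i-1}\otimes w\otimes p'_t$. By the Cauchy–Schwarz inequality, the terms of index $i$ in (3) are at most $C(1+t)^{1/2}\delta\chi$ in absolute value.

For $t\ge2$ we gain a further factor $Ct^{-2}$. In the future variable, split $S_1-S_2$ and $T_1-T_2$ into their $L^2(P'_+)$ projections on the functions of $y_{i+1},\dots,y_{\ell-1}$, and remainders.

- The remainders have $L^2$ norm at most $(t-1)^{-2}\delta$, by the definition of $\mathcal K'_+$.
- For the projections, integrate first in $y_\ell$, against $\pi''=p'(y_\ell|y_{i+1},\dots,y_{\ell-1})$. By Lemma 1,
$$\Big|\int\tau\pi''dy_\ell\Big|=\Big|\int\tau(\pi''-\pi')dy_\ell\Big|\le C\rho^t\int|\tau|\pi''dy_\ell .$$

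Now (3) gives $\chi_\ell^2\le C\delta\chi\sum_{t\ge0}(1+t)^{-3/2}$ for every $\ell$. So $\chi\le C\delta$, and (4) concludes. ∎

### 5.4. Proof of Proposition 2

A *scale* is a nested family of subspaces $(U_I)$ of dimension $O(I)$. For the first two points, we use scales $(U^\pm_I)$ in $\mathcal K_\pm$, which depend on the model, and a scale $(V_J)$ in $\mathcal H$, which does not. After enlarging the spaces, we may assume that $1\in U_1^\pm$ and that the dimensions are the same for all models. We compute the arrays in bases adapted to these scales.

Write $\Delta_I^\pm=U^\pm_I-U^\pm_{I/2}$, and consider the blocks
$$T[I,J,I']=\big(\Delta^-_I\otimes(V_J-V_{J/2})\otimes\Delta^+_{I'}\big)T,\qquad S[I,J]=(\Delta_I^-\otimes\Delta^+_J)S .$$
We shall prove
$$\|T[I,J,I']\|\le C(IJI')^{-\nu}\vartheta\tag{5}$$
for suitable weights $\vartheta=\vartheta(I,J,I')\le1$. The block $S[I,J]$ will obey the bound stated for $T[I,J,1]$.

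**Blocks for point 1.** Wavelet spaces give a scale with $\|(1-V_J)q(\cdot|x)\|\le CJ^{-\nu}$ for all $x$. Then $\|(1-V_J)Q\|_{(2)}\le CJ^{-\nu}$, so $\lambda_j(Q)\le Cj^{-\nu-1/2}$. Lemma 2 provides scales with
$$\|(1-U_I^-)R\|+\|(1-U^+_I)O\|\le CI^{-\nu-1/4}.$$
Since $T=\int A(x)\otimes q(\cdot|x)\otimes B(x)\,\mu(dx)$, we obtain (5) with $\vartheta=(II')^{-1/4}$. The bound for $S$ follows from $S=(R\otimes O)\kappa$.

**Blocks for point 2.** Let $r=\lceil\alpha\vee\gamma\rceil$. Let $E_I$ be the projector on the piecewise polynomials of degree at most $r$ on $I$ equal cells of $[0,1]$. It is uniformly bounded in sup norm, and it approximates $\alpha$-Hölder functions within $CI^{-\alpha}$. Note that $f$, and hence $\kappa$, is $\alpha$-Hölder.

We first remove the loss in Lemma 2. Lemma 3 gives $\lambda_j(Q)\le Cj^{-\gamma}$. Take a scale provided by Lemma 2, and add the range of $RE_I$ to $U_I^-$. Then
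$$\|(1-U_I^-)Rg\|\le CI^{-\gamma'}\|g-E_Ig\|_2 .\tag{6}$$
For $\gamma'$ close to $\gamma$, this gives $\sup_x\|\Delta_I^-A(x)\|\le CI^{-\gamma-\alpha/2}$. Let $j_I=\lfloor mI^{-1-\alpha/(4\gamma)}\rfloor$. The operator $g\mapsto\sum_IQ_{j_I}(g\Delta^-_IA)$ has rank at most $Cm$. Its distance to $g\mapsto Q(gA)$ is at most
$$C\sum_II^{-\gamma-\alpha/2}(j_I+1)^{-\gamma}\le Cm^{-\gamma}.$$
So $\lambda_j(R)\le Cj^{-\gamma}$, by Lemma 1. We now choose the scales again so that (6), and its analogue for $O$, hold with $\gamma'=\gamma$.

This gives at once $\|S[I,J]\|\le C(IJ)^{-\gamma}(I\vee J)^{-\alpha}$. For $T$, put
$$\tilde A(x)=f(x)\Delta^-_IA(x)=\Delta_I^-R\,\Pi(\cdot,x),\qquad\tilde B(x)=\Delta^+_{I'}B(x).$$
By (6) and the regularity of $\Pi$ in each variable,
$$\sup_x\|\tilde A\|\le CI^{-\gamma-\alpha},\qquad\sup_x\|\tilde A-E_J\tilde A\|\le CI^{-\gamma}(I\vee J)^{-\alpha}.$$
The same holds for $\tilde B$ with $I'$. Suppose by symmetry that $I\ge I'$. Then $\tilde A\otimes\tilde B$ is uniformly within $C(II')^{-\gamma}(I'(I\vee J))^{-\alpha}$ of $E_J\tilde A\otimes E_J\tilde B$, which is a piecewise polynomial of degree at most $2r$.

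Let $V_J$ be the image under $g\mapsto q*g$ of the piecewise polynomials of degree at most $2r$ on $J$ cells. By Lemma 3, the distance from $q*g$ to $V_J$ is at most $CJ^{-\gamma}$ times the $L^2$ distance from $g$ to these piecewise polynomials. Applying this to $g=\tilde A\otimes\tilde B$ gives (5) with
$$\vartheta=\Big(\frac{I\wedge J}{I'\,(I\vee J)}\Big)^{\alpha/2}\qquad(I\ge I').$$

**Counting for points 1 and 2.** Put a block in group $i\ge0$ if $2^i\le IJI'\vartheta^{-1/(2\nu)}<2^{i+1}$. Its dimension is then at most $C2^i\vartheta^{1/(2\nu)}$, and its norm at most $C2^{-i\nu}\vartheta^{1/2}$.

Within a group, a block is determined by $(I,I')$ for point 1, and by $(I',I/J)$ for point 2 when $I\ge I'$. So every positive power of $\vartheta$ has a bounded sum over a group. Hence group $i$ has total dimension at most $C2^i$ and total norm at most $C2^{-i\nu}$.

Choose $i_0$ with $2^{-i_0\nu}$ a small multiple of $\delta$, and discard the groups $i>i_0$. Cover each remaining group by balls of radius $c\delta2^{i-i_0}$. The volume bound gives
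$$\log N(\delta)\le C\sum_{i\le i_0}2^i(1+i_0-i)\le C\delta^{-1/\nu}.$$

**Point 3.** The map $x\mapsto q(\cdot-x)\in\mathcal H$ extends to an entire function. Orthonormalizing its Taylor coefficients gives an orthonormal sequence $(\psi_j)_{j\ge0}$ in $\mathcal H$ with
$$q(\cdot-x)=\sum_j\varphi_j(x)\psi_j,\qquad\sup_{[0,1]}|\varphi_j|\le Ce^{-j}.$$
Let $M_j$ be the multiplication by $\varphi_j$, and $K$ the operator on $L^2(\mu)$ with kernel $\kappa$.

Take $\beta=1/2$ if $\alpha=0$, and any $\beta\in[1/2,\alpha+1/2)$ otherwise. Then $\|K\|_{(1/\beta)}\le C$. For $\alpha=0$ this holds because $\kappa$ is bounded. For $\alpha>0$, piecewise polynomial approximation of $\kappa$ in one variable gives $\lambda_j(K)\le Cj^{-\alpha-1/2}$.

Lemma 1 reads $\|Rg\|^2\le C\sum_j\|RKM_jg\|^2$. Put $e_k=1/(k\beta)$, with $e_0=\infty$. Lemma 5 yields
$$\|R\|_{(e_k)}\le C\Big(\sum_j\|\varphi_j\|_\infty^{e_k}\Big)^{k\beta}\|RK\|_{(e_k)}\le(Ck)^{k\beta}\|R\|_{(e_{k-1})}.$$
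So $\|R\|_{(e_k)}$, and likewise $\|O\|_{(e_k)}$, is at most $(Ck)^{\beta k(k+1)/2}$.

Viewed as operators from $\mathcal K_+$ to $\mathcal K_-$, we have $S=RKO^*$, and the coefficient of $\psi_j$ in $T$ is $T_j=RKM_jKO^*$. By Lemma 5, the row operator $W=[S,T_0,T_1,\dots]$ satisfies $\|W\|_{(e_{2k})}\le(Ck)^{\beta k(k+3)}$. Since $\lambda_m(W)\le m^{-2\beta k}\|W\|_{(e_{2k})}$, it follows that
$$\Big(\sum_{j>m}\lambda_j(W)^2\Big)^{1/2}\le(Ck)^{\beta k(k+3)}m^{1/2-2\beta k}.$$
The same holds for the row of adjoints.

Take $k=\lceil(\log n/(\beta\log\log n))^{1/2}\rceil$, so that $\beta k^2\log k\sim\frac12\log n$. The last bound is below $n^{-1/2}/10$ for some $m$ with $2\log m\sim(\log n\,\log\log n/\beta)^{1/2}$.

On each side, start the basis with $m+1$ vectors whose span contains $1$ and the first $m$ singular vectors. Discard the $T_j$ with $j>\log n$. Every array is then within $n^{-1/2}/4$ of a ball of radius $C$ in a fixed space of dimension $O(m^2\log n)$. Hence $\log N(n^{-1/2})\le Cm^2\log^2n$. It remains to let $\beta$ tend to $\alpha+1/2$. ∎

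### 5.5. Proof of the upper bounds

We follow Han et al. (2024). By convexity, Lemma 1, stationarity and the chain rule,
$$\mathbb E\,\mathrm{KL}(p(\cdot|Y_1,\dots,Y_n),\hat p)\le\frac1{n+1}\sum_{t=0}^n\Big(C\rho^t+\mathbb E\log\frac{p(Y_{t+1}|Y_1,\dots,Y_t)}{\bar p(Y_{t+1}|Y_1,\dots,Y_t)}\Big)\le\frac{C+\mathrm{KL}(p_{n+1},\bar p_{n+1})}{n+1}.$$
If $p'$ is the model picked in the part containing the true one, then $\bar p_{n+1}\ge p'_{n+1}/N(\delta)$. By Proposition 1, the prediction risk is at most
$$\frac{C+\log N(\delta)}{n+1}+C\delta^2 .\tag{7}$$
Apply Proposition 2, with $\delta=n^{-\nu/(2\nu+1)}$ for Theorems 1 and 2 and $\delta=n^{-1/2}$ for Theorem 3.

For filtering, let $g$ be the density of $X_{n+1}$ given $Y_1,\dots,Y_n$. The risk of $\hat X$ is $\mathbb E\int(\xi_g-\xi_{\hat g})^2\,(q*g)$. Lemma 4 bounds it by a constant times (7) under H1. Under H2, taking $M=\log n$ costs a factor $\log^6n$, which is absorbed in the $o(1)$. ∎

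### 5.6. Proof of the lower bounds

The class $\mathcal G(s,d,L)$ contains the i.i.d. models, which have a one-point state space. So the lower bound of Theorem 2 is the classical bound $cn^{-2s/(2s+d)}$ for estimating, in Kullback–Leibler loss, a density in a Besov ball that is bounded above and below (Yang and Barron (1999)).

For Theorems 1 and 3, take $\Pi=1+\Gamma$, where $\Gamma$ has zero integral in each variable. The stationary law is then uniform. Put $h_y(x)=q(y-x)/w(y)$ and $\xi(y)=\int_0^1xh_y(x)dx$. Define
$$g_j(y_0,\dots,y_j)=\int_{[0,1]^{j+1}}\prod_{i=0}^jh_{y_i}(x_i)\prod_{i=1}^j\Gamma(x_{i-1},x_i)\,dx .$$
Let $\tilde g_j$ be the same integral with the extra factor $x_j-\xi(y_j)$. In this section, unmarked norms are those of $L^2(w\otimes\dots\otimes w)$, and $|\theta|$ is the Euclidean norm.

**Proposition 3.** *Let $r\le\log n$ and $D\le n$ depend on $n$, with $D\to\infty$. Suppose that the transitions $1+\Gamma^\theta$, $\theta\in[-1,1]^D$, belong to $\mathcal P(\alpha,L)$, and that, uniformly in $\theta$:*

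- *$r\|\Gamma^\theta\|_\infty\to0$;*
- *$g_j^\theta=\tilde g_j^\theta=0$ for $j>r$, and $\|g^\theta_j\|+\|\tilde g^\theta_j\|\le n^{-2}$ for $1\le j<r$;*
- *$g_r^\theta$ and $\tilde g_r^\theta$ are linear in $\theta$, with $\|\tilde g_r^\theta\|\asymp\|g_r^\theta\|\ge2n^{-1/2}|\theta|$.*

*Then both minimax risks are at least $cD/n$ for large $n$.*

*Proof.* Put $\delta=(D/n)^{1/2}$.

*Packing.* We normalize the perturbations in the observation space, in the spirit of Polyanskiy and Wu (2021). Write $\|g_r^\theta\|=|M\theta|$ with $M$ a square matrix. Let $Z$ be a standard Gaussian vector in $\mathbb R^D$, and put $\theta=M^{-1}Z/(2\sqrt n)$. Each $\theta_i$ has standard deviation at most $1/4$. The inequality of Šidák (1967) for centered Gaussian vectors gives
$$P(\max_i|\theta_i|\le1)\ge\prod_iP(|\theta_i|\le1)\ge0.999^D.$$
Also $P(|Z|>2\sqrt D)\le e^{-D/2}$. So the set where $\max_i|\theta_i|\le1$ and $|Z|\le2\sqrt D$ has Gaussian measure at least $0.99^D$ for large $D$.

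Any ball of radius $\sqrt D/8$ has Gaussian measure at most $(\sqrt e/8)^D$. A maximal separated subset therefore provides a set $\Theta\subset[-1,1]^D$ of at least $4^D$ points, whose functions $g_r^\theta$ have norm at most $\delta$ and are $\delta/16$ apart.

*Testing.* Let $\Lambda_i=p_i/w^{\otimes i}$, with $\Lambda_0=1$. Expand $\prod(1+\Gamma)$ according to the length of the final run of factors $\Gamma$. This gives
$$\Lambda_{i+1}=\Lambda_i+\sum_{j=1}^{r\wedge i}g_j(Y_{i+1-j},\dots,Y_{i+1})\Lambda_{i-j},\tag{8}$$
$$X^\circ-\xi(Y_{n+1})=\sum_{j=1}^r\tilde g_j(Y_{n+1-j},\dots,Y_{n+1})\frac{\Lambda_{n-j}}{\Lambda_{n+1}}.\tag{9}$$
The conditional density of the next state is within $\|\Gamma\|_\infty$ of one, so $|\Lambda_{i+1}/\Lambda_i-1|\le\|\Gamma\|_\infty$.

Under the product measure, $(\Lambda_i)$ is a martingale, and the two factors in each term of (8) are independent. Hence
$$\|\Lambda_{i+1}\|^2\le\|\Lambda_i\|^2\big(1+(\delta+rn^{-2})^2\big),$$
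and $\|\Lambda_n\|^2\le e^{D+1}$ on $\Theta$. By the Cauchy–Schwarz inequality, any test between the points of $\Theta$ has average success probability at most $(e^{D+1}/4^D)^{1/2}$, which tends to zero.

*Reduction.* For prediction, put $\Xi=\Lambda_{n+1}/\Lambda_n-1$ and $\hat\Xi=\min(\hat p/w,2)-1$. The Kullback–Leibler loss is at least the squared Hellinger loss, hence at least $\frac18\int(\hat\Xi-\Xi)^2w\,dy_{n+1}$. For filtering, put $\Xi=X^\circ-\xi(Y_{n+1})$ and $\hat\Xi=\hat X-\xi(Y_{n+1})$.

Let $U=(Y_1,\dots,Y_{n-r})$. Given $U$, the remaining observations have density $1+o(1)$ with respect to the product measure, uniformly. So each risk is at least $c\,\mathbb E_\theta\|\hat\Xi(U,\cdot)-\Xi(U,\cdot)\|^2$.

By (8) and (9), $\Xi(U,\cdot)$ is within $o(\delta)$ of $g_r^\theta$ for prediction, and of $\tilde g_r^\theta$ for filtering. Both families are $c\delta$-separated. Consider the test that selects the member closest to $\hat\Xi(U,\cdot)$. For some $\theta$ it fails with probability at least $1/2$, and the risk at that $\theta$ is at least $c\delta^2$. ∎

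#### 5.6.1. Ordinary smooth noise

The function $\xi$ is continuous and $\xi(0)>0$. So there are $x_0\in(0,1/4)$ and $\eta>0$ such that $|y-\xi(y)|\ge c$ for $|y-x_0|\le\eta$. Let $\eta'<1/4$ be a small constant. Cut $\mathcal I_0=[1-\eta',1]$ and $\mathcal I_1=[x_0,x_0+\eta']$ into $m$ cells each, of length $h=\eta'/m$.

Fix a nonzero smooth function with support in $(0,1)$, orthogonal to the polynomials of degree at most $\gamma+1$. Let $\omega_u$ be its copy on the cell $u$, obtained by an affine change of variable.

For $g=\sum_u\theta_u\omega_u$, we have $\|g\|_{H^\gamma}\le Ch^{-\gamma}\|g\|_2$ and $\|g\|_2^2\le\|g\|_{H^\gamma}\|g\|_{H^{-\gamma}}$. Put $q_1(y)=yq(y)$. Then H1 and Lemma 3 give, with constants independent of $\eta'$,
$$\|q*g\|_{\mathcal H}\asymp\|q*g\|_2\asymp h^\gamma\|g\|_2\asymp h^{\gamma+1/2}|\theta|,\qquad\|q_1*g\|_2\le Ch^{\gamma+1}\|g\|_2 .\tag{10}$$

Suppose that $g$ is supported in $\mathcal I_1$. The function
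$$(y-x_0)(q*g)=q*((x-x_0)g)+q_1*g$$
has $L^2$ norm at most $C\eta'h^\gamma\|g\|_2$. So, for $\eta'$ small, at least half of $\|q*g\|_2^2$ comes from $|y-x_0|\le\eta$. Now
$$\int(x-\xi(y))q(y-x)g(x)dx=(y-\xi(y))(q*g)(y)-(q_1*g)(y).$$
Since $w\le1$, the norm of this function in $\mathcal H$ is at least $ch^\gamma\|g\|_2$ for small $h$. By Lemma 3, it is at most $Ch^\gamma\|g\|_2$.

Take $r=1$, $D=m^2$ and
$$\Gamma^\theta(x,x')=c_0h^\alpha\sum_{u\subset\mathcal I_0,\ u'\subset\mathcal I_1}\theta_{uu'}\,\omega_u(x)\omega_{u'}(x').$$
For $c_0$ small, these transitions belong to $\mathcal P(\alpha,L)$. The intervals are disjoint, so $g_j=\tilde g_j=0$ for $j\ge2$. Taking tensor products of the preceding bounds gives
$$\|\tilde g_1^\theta\|\asymp\|g_1^\theta\|\asymp h^{\alpha+2\gamma+1}|\theta|.$$
Proposition 3 applies when $h$ is a large enough multiple of $n^{-1/(2\alpha+4\gamma+2)}$. Then $D/n\asymp n^{-(\alpha+2\gamma)/(\alpha+2\gamma+1)}$, which proves Theorem 1. ∎

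#### 5.6.2. Gaussian noise

Fix $\epsilon\in(0,1)$ and put
$$\beta=\alpha+\tfrac12,\qquad k=\Big\lfloor\sqrt{\frac{(1-\epsilon)\log n}{\beta\log\log n}}\Big\rfloor,\qquad r=2k+1,\qquad m=\lceil3\log n\rceil.$$
Let $b$ be the largest power of two below $k/\log k$, and let $D=b^{2k}$. Then
$$\beta k^2\log b\sim\tfrac{1-\epsilon}2\log n,\qquad\log D\sim\sqrt{(1-\epsilon)\log n\,\log\log n/\beta}.\tag{11}$$

*Cells.* Let $\mathcal I_0=[0,1/3]$ and $\mathcal I_r=[2/3,1]$. Each is a single cell $u$, carrying a fixed smooth function $\omega_u$ with zero integral, sup norm one and support inside the cell.

Cut $[1/3,2/3]$ into equal intervals $\mathcal I_1,\dots,\mathcal I_{2k}$. For $1\le i\le k$, cut each of $\mathcal I_i$ and $\mathcal I_{r-i}$ into $b$ equal parts, and each part into $b^{i-1}$ equal cells. The $v$th cell of the $j$th part is labelled $(j,v)$.

In the middle half of each such inner cell $u$, place $2m+2$ disjoint rescaled copies of a smooth bump. Solving $2m+1$ linear equations gives a combination $\omega_u$ of sup norm one that is orthogonal to $1$, $\varphi_j$ and $x\varphi_j$ for $0\le j<m$. It satisfies
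$$\int\omega_u^2\ge c|u|/m,\qquad\|\omega_u^{(l)}\|_\infty\le C_l(m/|u|)^l.$$

*The transition.* Let $a_i=k^{-2}(kmb^i)^{-\alpha}$. Let $H_i$ be a Hadamard matrix of order $b^{i-1}$, with rows indexed by the cells of $\mathcal I_{i-1}$. For $1\le i\le k$, define on $\mathcal I_{i-1}\times\mathcal I_i$
$$\Gamma^\theta(x,x')=a_i\sum_{u,j,v}H_i(u,v)\,\omega_u(x)\,\omega_{(j,v)}(x').$$
The same formula defines $\Gamma^\theta(x',x)$ for $x\in\mathcal I_{r-i+1}$ and $x'\in\mathcal I_{r-i}$. On $\mathcal I_k\times\mathcal I_{k+1}$, put
$$\Gamma^\theta(x,x')=a_k\sum_{u,u'}\theta_{uu'}\,\omega_u(x)\omega_{u'}(x').$$
Elsewhere $\Gamma^\theta=0$. All the products have disjoint supports, so the sup norm and the Hölder norm of $\Gamma^\theta$ are $O(k^{-2})$. Thus the transitions belong to $\mathcal P(\alpha,L)$ for large $n$, and $r\|\Gamma^\theta\|_\infty\to0$.

*Runs of length $j\ne r$.* Only the paths through consecutive intervals contribute to $g_j$ and $\tilde g_j$, so both vanish for $j>r$. For $j<r$, such a path starts or ends in an inner cell. Integrating first in that variable bounds $|g_j|$ and $|\tilde g_j|$ by $e(y_0)+e(y_j)$, where
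$$e(y)=\sum_{u\text{ inner}}\Big(\Big|\int\omega_uh_y\Big|+\Big|\int x\,\omega_uh_y\Big|\Big).$$
The orthogonality conditions give $\|e\|\le Ce^{-m}\le Cn^{-3}$.

*The run of length $r$.* Put $z_u(y)=\int\omega_u^2h_y$. For the cell $u=\mathcal I_0$, let $F_u(y_0)=\int\omega_uh_{y_0}$. This function is nonzero because $q^*$ does not vanish. For the cells of $\mathcal I_i$, $i\le k$, define recursively
$$F_{(j,v)}(y_0,\dots,y_i)=a_i\,z_{(j,v)}(y_i)\sum_uH_i(u,v)F_u(y_0,\dots,y_{i-1}).\tag{12}$$
Define $F'_{u'}$ in the same way, starting from $\mathcal I_r$. Then
$$g_r^\theta=a_k\sum_{u,u'}\theta_{uu'}F_u\otimes F'_{u'}.$$

The variable $y_r$ enters only through the fixed factor $\zeta(y_r)=\int\omega_{\mathcal I_r}h_{y_r}$, which is nonzero and centered under $w$. Since $(x-\xi(y))h_y(x)=\sigma^2\partial_yh_y(x)$, passing to $\tilde g_r^\theta$ replaces $\zeta$ by $\sigma^2\zeta'\ne0$. So $\|\tilde g_r^\theta\|$ is a fixed positive multiple of $\|g_r^\theta\|$.

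To bound $\|g_r^\theta\|$ from below, we claim that, for each $i$ and $v$ and each $t\in\mathbb R^b$,
$$\Big\|\sum_jt_jz_{(j,v)}\Big\|\ge b^{-i}k^{-Cb}|t| .\tag{13}$$
Let $x_1,\dots,x_{b-1}$ be the midpoints between the centers of the consecutive cells $(j,v)$. They are at distance at least $1/(24kb)$ from the supports of the $\omega_{(j,v)}$. Choose a sign and a subset of these points so that
$$\Phi(x)=\pm\prod\sin((x-x_l)/b)$$
has the sign of $t_j$ on the support of $\omega_{(j,v)}$, for every $j$. On these supports, $|\Phi|\ge k^{-Cb}$.

The function $\Phi$ is a combination of exponentials with frequencies in $[-1,1]$, and its coefficients have total modulus at most one. Dividing them by the characteristic function of the noise gives $\tilde\Phi$ with $|\tilde\Phi|\le C$ and $\int\tilde\Phi(y)q(y-x)dy=\Phi(x)$. Therefore
$$C\Big\|\sum_jt_jz_{(j,v)}\Big\|\ge\int\tilde\Phi\sum_jt_jz_{(j,v)}\,w=\sum_jt_j\int\Phi\,\omega_{(j,v)}^2\ge\frac{c\,k^{-Cb}}{kmb^i}\sum_j|t_j| .$$
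Since $m\le k^3$ for large $n$, this proves (13).

Let $\varrho_i$ be the best constant such that $\|\sum_ut_uF_u\|\ge\varrho_i|t|$, the sum being over the cells of $\mathcal I_i$. The matrix $H_i$ multiplies norms by $b^{(i-1)/2}$. So (12) and (13) give
$$\varrho_i\ge a_i\,b^{(i-1)/2}\,b^{-i}k^{-Cb}\varrho_{i-1}\ge b^{-\beta i}k^{-Cb}\varrho_{i-1}.$$
The same holds for the $F'_{u'}$. Using $b\log k\le k$ and (11), we obtain
$$\|g_r^\theta\|\ge\exp\{-\beta k(k+1)\log b-Ck^2\}|\theta|=n^{-(1-\epsilon)/2+o(1)}|\theta| .$$
Proposition 3 applies. By (11), letting $\epsilon$ tend to zero proves Theorem 3. ∎

### 5.7. Technical lemmas

**Lemma 3.** *Assume H1, and let $g\in L^2$ be supported in $[0,1]$. Then*
$$\|q*g\|_{\mathcal H}\asymp\|g\|_{H^{-\gamma}},\qquad\|q*(xg)\|_{\mathcal H}\le C\|q*g\|_{\mathcal H}.$$
*Suppose also that $g$ is supported on disjoint cells of length $h\le1$, and is orthogonal on each to the polynomials of degree less than $s$. Then $\|g\|_{H^{-s}}\le C_sh^s\|g\|_2$.*

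*Proof.* We have $\|q*g\|_2\asymp\|g\|_{H^{-\gamma}}$. The density $w$ is continuous, positive and at most one, so only the upper bound for large $|y|$ remains. Let $\zeta$ be a smooth cutoff equal to one on $[0,1]$. The tail condition in H1 gives
$$|(q*g)(y)|\le\|g\|_{H^{-\gamma}}\|\zeta\,q(y-\cdot)\|_{H^\gamma}\le Cw(y)\|g\|_{H^{-\gamma}},$$
which proves the equivalence. The second claim holds because multiplication by $x\zeta(x)$ is bounded on $H^{-\gamma}$. The last claim is dual to the approximation of $H^s$ by piecewise polynomials at rate $h^s$. ∎

**Lemma 4.** *Let $g,g'$ be densities on $[0,1]$ with values in $[L^{-1},L]$. Put $\mathcal D=\int(\xi_g-\xi_{g'})^2(q*g)$ and $\mathrm H=\mathrm H(q*g,q*g')$. Under H1, $\mathcal D\le C\mathrm H^2$. Under H2, $\mathcal D\le CM^6(\mathrm H^2+e^{-M})$ for every $M\ge1$.*

The Gaussian statement is a variant of an inequality of Jiang and Zhang (2009).

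*Proof.* We have $q*g\asymp q*g'\asymp w$, $|\xi_{g'}|\le1$ and
$$(\xi_g-\xi_{g'})(q*g)=q*(x(g-g'))-\xi_{g'}\,q*(g-g').$$
Under H1, Lemma 3 therefore gives $\mathcal D\le C\|q*(g-g')\|^2_{\mathcal H}\le C\mathrm H^2$.

Under H2, let $F_g(z)=\int e^{(xz-x^2/2)/\sigma^2}g(x)dx$ and $\tau=(F_g-F_{g'})/(F_g+F_{g'})$. On the strip $|\mathrm{Im}\,z|\le\sigma^2$, we have $|F_g(z)|\le F_g(\mathrm{Re}\,z)$ and $\mathrm{Re}\,F_g(z)\ge\cos(1)F_g(\mathrm{Re}\,z)$. So $\tau$ is analytic and bounded by 2 there.

On the real line, $\int\tau^2(q*g)\le2\mathrm H^2$ and $2\sigma^2\tau'=(1-\tau^2)(\xi_g-\xi_{g'})$. Hence $|\xi_g-\xi_{g'}|\le2\sigma^2|\tau'|+|\tau|$.

Cover $[-2M,2M]$ by disjoint intervals of length $\sigma^2/(2M)$. On each, the Taylor polynomial of $\tau$ of degree $\lceil M\rceil$ approximates $\tau$ and $\tau'$ within $Ce^{-M}$. The $L^2$ Markov inequality bounds the norm of the derivative of this polynomial by $CM^3$ times its own norm. So, on each interval,
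$$\int\tau'^2\le CM^6\int(\tau^2+e^{-M}).$$
The density $q*g$ varies by a bounded factor on each interval, so it can be inserted as a weight. Summing, and using $\int_{|y|>2M}q*g\le Ce^{-M}$, gives the claim. ∎

**Lemma 5** (McCarthy (1967)). *For $p,p',p''\in(0,\infty]$ with $1/p=1/p'+1/p''$, we have $\|WW'\|_{(p)}\le\|W\|_{(p')}\|W'\|_{(p'')}$. If $0<p\le2$ and $W^*W\le\sum_jW_j^*W_j$, then $\|W\|_{(p)}^p\le\sum_j\|W_j\|_{(p)}^p$.*
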